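\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bu}{\mathbf u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\tz}{\tilde z}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jT}{\langle T\rangle}

\begin{document}
\title{\bf A short proof of the stability of the viscous shock wave for the
compressible Navier--Stokes equations with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a new proof of the theorem of Huang, Shi and
Wang on the asymptotic stability of a viscous shock wave in a heat-conducting
gas with a free boundary. One linear energy inequality is used twice, and the
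global solution comes from a single contraction. The smallness condition is
independent of the distance between the shock and the boundary.

\section{Introduction}

In Eulerian coordinates, a viscous heat-conducting perfect gas obeys
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_{\tilde x}=0,\\
&(\rho u)_t+(\rho u^2+p)_{\tilde x}=\mu u_{\tilde x\tilde x},\\
&\big[\rho(c\theta+\tfrac{u^2}2)\big]_t
 +\big[\rho u(c\theta+\tfrac{u^2}2)+pu\big]_{\tilde x}
 =(\kappa\theta_{\tilde x}+\mu uu_{\tilde x})_{\tilde x}.
\end{aligned}\right.
\end{equation}
Here $\rho,u,\theta$ are the density, velocity and temperature,
$p=R\rho\theta$, $c=R/(\gamma-1)$, and $R,\mu,\kappa>0$, $\gamma>1$ are
constants. The gas lies to the right of a boundary which moves with it, and
which is held at the outer pressure $p_0$ and the temperature $\theta_-$. In
the mass coordinate $x>0$ the boundary is at rest. With $v=1/\rho$ and
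\[
\sigma=p-\frac{\mu u_x}v,\qquad
\bu=\Big(v,\,u,\,c\theta+\frac{u^2}2\Big),\qquad
F=\Big(u,\,-\sigma,\,\frac{\kappa\theta_x}v-\sigma u\Big),
\]
the problem becomes
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\bu_t=F_x,\qquad x>0,\ t>0,\\
&\sigma|_{x=0}=p_0,\qquad \theta|_{x=0}=\theta_-,\\
&(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0)\to(v_+,u_+,\theta_+)
\quad\text{as }x\to\infty.
\end{aligned}\right.
\end{equation}
The data are compatible, $\theta_0(0)=\theta_-$. We write
$p_\pm=R\theta_\pm/v_\pm$ and make the same two assumptions as \cite{HSW}.

\medskip
(A1) There are $v_-,u_-$ such that $(v_\pm,u_\pm,\theta_\pm)$ form a 3-shock.
That is, for some speed $s>0$ the Rankine--Hugoniot and Lax conditions hold:
\begin{equation}\label{Lax}
s\bu_-+F_-=s\bu_++F_+,\qquad \gamma p_+/v_+<s^2<\gamma p_-/v_-.
\end{equation}

(A2) $p_0=p_-$.
\medskip

The antiderivative method for viscous shocks is due to Matsumura and Nishihara
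\cite{MN} and Goodman \cite{G1}. Kawashima and Matsumura \cite{KM} applied it
to the Cauchy problem for \eqref{euler}, and Matsumura and Mei \cite{MM}
showed how a boundary determines the shift of the wave. On this basis Huang,
Shi and Wang \cite{HSW} treated \eqref{NS}. Later work covers strong
isentropic shocks at a wall \cite{C} and on the line \cite{WY}, and weak
shocks of \eqref{euler} with a time-dependent shift under wall or outflow
conditions \cite{HLO}. These later results do not contain the theorem of
\cite{HSW}, which says roughly the following.

\medskip
{\it If $1<\gamma\le2$ and $(\gamma-1)(v_+-v_-)$ is small, a viscous 3-shock
that starts far from the boundary is asymptotically stable, with an explicit
shift.}
\medskip

The proof in \cite{HSW} consists of five nonlinear energy estimates, bounds
for ten boundary integrals, a local existence theory and a continuation
argument. We use one linear energy inequality, with the multipliers of
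\cite{KM}. The point is that the linearized \emph{flux} solves the same system
as the antiderivative, and that its boundary term has a good sign. Applied to
the flux, the inequality therefore gives all higher order estimates at once.
A contraction on the whole time axis then gives the solution.

This already proves as much as the argument of \cite{HSW} does (Remark
\ref{short}). That argument needs a smallness condition which is not in the
stated theorem and which degenerates as the shock is placed farther away
(Remark \ref{gap}). We prove the theorem as stated. For this we use that the
flux does not see translations of the wave, and we follow the shock by changing
the time variable, which leaves the boundary in place.

The flux variable goes back to Goodman \cite{G2}; see also \cite{BHLZ}.
Locating a shock by a localized projection \cite{Z}, letting such a projection
drive the shift (as in \cite{HLO}), and proving stability by a contraction in
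time-weighted norms \cite{HZ} are also known ideas. We have not seen the
boundary identity \eqref{sign} or the change of time \eqref{ansatz} used for
this problem.

Section 2 describes the profile and states the theorem. Section 3 turns
\eqref{NS} into a fixed point problem, which is solved in Section 4. Section 5
contains two routine points, linear existence and uniqueness.

\medskip\noindent{\bf Notation:} $\|\cdot\|$, $\|\cdot\|_l$ and
$\|\cdot\|_\infty$ are the norms of $L^2$, $H^l$ and $L^\infty$ on $x>0$, and
$\jt=1+t$. Let $K$ be such that $K^{-1}\le v_\pm,\theta_\pm\le K$. Constants
$C_0$ depend only on $R,\mu,\kappa,K$. Constants $C$, and those implied by
$\lesssim$, $\asymp$ and $O(\cdot)$, may also depend on $\gamma$ and the
profile. They never depend on time, on the data, or on the initial position
$\beta$ of the shock.

\section{Preliminaries and Main Result}

Let $1<\gamma\le2$ and $d=v_+-v_-$. We quote the following classical fact
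\cite{Gi,KM}. Under \eqref{Lax}, the system $\bu_t=F_x$ has a smooth travelling
wave $S=(V,U,\Theta)(x-st)$ with limits $S_\pm=(v_\pm,u_\pm,\theta_\pm)$; it is
unique up to translation, and $V'>0>\Theta'$. We fix one translate and denote
by $\bar\bu,\bar F,q$ the values of $\bu,F,\sigma$ on it. Then $s\bar\bu+\bar F$
is constant, so
\begin{equation}\label{prof}
\begin{gathered}
q-p_-=s(U-u_-)=-s^2(V-v_-),\\
\mu sV'=qV-R\Theta,\qquad (\kappa\Theta'/V)'=qU'-sc\Theta'.
\end{gathered}
\end{equation}
In particular $p_+<q<p_-=p_++s^2d$. Differentiation gives
\begin{equation}\label{A}
\begin{pmatrix}U''\\ \Theta''\end{pmatrix}
=A\begin{pmatrix}U'\\ \Theta'\end{pmatrix},\qquad
A=\begin{pmatrix}(q-s^2V)/(\mu s)&R/\mu\\
qV/\kappa-\Theta'/(sV)&-scV/\kappa\end{pmatrix}.
\end{equation}

\begin{lemma}\label{profile}
We have $V'\le C_0d$ and $0<\eta:=\Theta'/U'\le C_0$. All derivatives of $S$
are $O(V')$, and there is $\nu>0$ such that
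\begin{equation}\label{tail}
V'(\xi)\le Ce^{-\nu|\xi-\xi'|}V'(\xi')
\quad\text{if $\xi'$ lies between $\xi$ and a point of $[0,1]$.}
\end{equation}
\end{lemma}

\begin{proof}
First, $\mu sV'\le(p_--p_+)v_+\le C_0d$. Next, since
$A_{21}=qV/\kappa+\eta V'/V$ and $A_{22}<0$,
\[
\eta'=A_{21}+(A_{22}-A_{11})\eta-A_{12}\eta^2\le C_0(1+\eta)-(R/\mu)\eta^2 .
\]
A large value of $\eta$ would lead to blow-up in the backward direction, so
$\eta\le C_0$. By \eqref{A}, all derivatives of $S$ are then $O(V')$. As
$\xi\to\pm\infty$, the bounded solution $\eta$ tends to the only nonnegative
zero of the limiting quadratic. Hence $V''/V'=A_{11}+A_{12}\eta$ tends to an
eigenvalue of $A(\pm\infty)$. This eigenvalue is not zero, because
$\mu\kappa\det A(\pm\infty)=cv_\pm(s^2v_\pm-\gamma p_\pm)\ne0$. As $V'$ is
integrable, it is positive at $-\infty$ and negative at $+\infty$, and
\eqref{tail} follows.
\end{proof}

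Suppose that, for some $\beta>0$,
\begin{equation}\label{data}
\begin{gathered}
(v_0,u_0,\theta_0)-S(\cdot-\beta)\in H^1\cap L^1,\\
(\Phi_0,\Psi_0,W_0)(x):=-\int_x^\infty[\bu(x',0)-\bar\bu(x'-\beta)]\,dx'\in L^2 .
\end{gathered}
\end{equation}
The shift of \cite{HSW}, which comes from the conservation of momentum, is
\begin{equation}\label{alpha}
\alpha=\frac1{u_--u_+}\Big\{\Psi_0(0)+s\int_0^\infty[U(-st-\beta)-u_-]\,dt\Big\}.
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(A1)}, {\rm(A2)} and $1<\gamma\le2$. There are $\delta_0>0$,
depending only on $R,\mu,\kappa,K$, and $\varepsilon_0>0$, depending only on
the gas and the profile, with the following property. If
$(\gamma-1)d\le\delta_0$, if \eqref{data} holds, and if
\begin{equation}\label{small}
\|(\Phi_0,\Psi_0,W_0)\|_2+\beta^{-1}\le\varepsilon_0,
\end{equation}
then \eqref{NS} has a unique global solution with $v,\theta>0$ and
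\begin{equation}\label{class}
(v,u,\theta)-S(x-st+\alpha-\beta)\in
C([0,\infty);H^1)\cap L^2(0,\infty;H^1\times H^2\times H^2).
\end{equation}
As $t\to\infty$, this difference tends to zero in $H^1$, and hence uniformly
in $x$.
\end{theorem}

\begin{remark}\label{gap}
In \cite[Theorem 2.1]{HSW}, condition \eqref{small} is written with
$W_0/\sqrt{\gamma-1}$ and $e^{-c_2d\beta}$, $c_2>0$, in place of $W_0$ and
$\beta^{-1}$. After $\varepsilon_0$ is decreased, that condition implies ours.

The proof there needs the antiderivatives relative to the \emph{shifted} wave
to be small in $L^2$ \cite[Lemma 3.2]{HSW}. The second of them is
\[
\Psi_0(x)+\int_0^\alpha[u_+-U(x+\varsigma-\beta)]\,d\varsigma .
\]
The integral is close to $\alpha(u_+-u_-)$ on most of $(0,\beta)$, so its norm
is of order $\sqrt\beta\,|\alpha|$. This is not bounded under \eqref{small}:
take $\Psi_0(0)=\beta^{-1/4}$. Thus that argument also requires
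$\sqrt\beta\,|\alpha|$ to be small. We make no such assumption.
\end{remark}

\section{Reformulation of the Problem}

From now on $\beta\ge1$, and the profile is evaluated at $\xi=x-st-\beta$. For
$z=(\phi,\psi,w)$ and $Y=(\Phi,\Psi,Z)$ put
\begin{align*}
Mz&=(\phi,\ \psi,\ U\psi+cw),\qquad D=\partial_t+s\partial_x,\\
Bz&=sz+\Big(\psi,\ \frac{\mu\psi_x+q\phi-Rw}V,\
 \frac1c\Big[\frac{\kappa w_x}V-\frac{\kappa\Theta_x\phi}{V^2}-q\psi\Big]\Big),\\
GY&=M^{-1}(MY)_x=(\Phi_x,\ \Psi_x,\ Z_x+U_x\Psi/c).
\end{align*}
Then $Mz$ and $MBz$ are the linearizations of $\bu$ and $s\bu+F$ at $S$. We
call $Bz$ the \emph{flux} of $z$, and we call $Y$ its \emph{antiderivative} if
$GY=z$. Note that
\begin{equation}\label{comm}
D\text{ commutes with }M,\ B,\ G,\qquad DS_x=BS_x=0 .
\end{equation}
We measure the displacement of the shock by
\[
\ell(z)=\int_{0<\xi<1}\frac{\psi}{sU_x}\,dx,\qquad\text{so that}\quad
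\ell(sS_x)=1,\quad \frac d{dt}\ell(z)=\ell(Dz).
\]

Since $s\ne0$, a shift of the wave in space is also a shift in time. We
therefore seek the solution in terms of $\tz=(\tilde\phi,\tilde\psi,\tilde w)$
as
\begin{equation}\label{ansatz}
\begin{gathered}
(v,u,\theta)(x,t+\tau(t))
=S(\xi)+\tz(x,t)-\Big(0,0,\frac{1-e^{-x}}{2c}\,\tilde\psi^2\Big),\\
\tau'=a:=\ell(\tz),\qquad\tau(0)=0 .
\end{gathered}
\end{equation}
The last term vanishes at $x=0$. Its purpose is to localize the quadratic part
of the energy: $\bu-\bar\bu=M\tz+(0,0,e^{-x}\tilde\psi^2/2)$. In the new time,
the equations read
\[
(\bu-\bar\bu)_t=(1+a)(F-\bar F)_x-saMS_x .
\]
By (A2), the boundary conditions are the linear conditions
$\mu u_x+p_-(v-v_-)=0$ and $\theta=\theta_-$. Put
$\Lambda z=(\mu\psi_x+p_-\phi,\,w)|_{x=0}$. For small $\tz$, problem \eqref{NS}
thus says that $z=\tz+s\tau S_x$ solves
\begin{equation}\label{L}
Dz=G(Bz+N),\qquad \Lambda z=h,\qquad z|_{t=0}=GY_0,
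\end{equation}
where
\begin{equation}\label{Nh}
\begin{aligned}
MN(\tz)&=(1+a)(F-\bar F)-M(B-s)\tz
 +\Big(0,0,\int_x^\infty e^{-x'}\tilde\psi\tilde\psi_t\,dx'\Big),\\
h(\tz)&=\Lambda(S_--S+s\tau S_x),\\
MY_0&=\Big(\Phi_0,\ \Psi_0,\ W_0+\frac12\int_x^\infty e^{-x'}\Psi_{0x}^2\,dx'\Big).
\end{aligned}
\end{equation}

To define the solution space, fix $0<\omega<\min\{\nu,\nu s,p_-/\mu\}$ and
write
\begin{gather*}
|z|_*=\|z\|_\infty+\|(z_x,\psi_{xx},w_{xx},\psi_t)\|,\qquad
\|N\|_\sharp=\|N\|_1+\|N_{1xx}\|,\\
b[z]=(\phi,\psi_x,w)|_{x=0},\qquad
|f|_{\omega,j}=\|e^{\omega t}f\|_{H^j(0,\infty)},\\
g(t)=\min\{\jt^{1/4},\ \sqrt\beta\,\jt^{1/10}\}.
\end{gather*}
Let $X\subset C([0,\infty);H^1)$ and $\cN$ be the Banach spaces with norms
\begin{align*}
\|z\|_X&=\sup_{T\ge0}\frac1{g(T)}
 \Big(\jT\|z(T)\|_1^2+\int_0^T\jt^{1/2}|z|_*^2\,dt\Big)^{1/2}+|b[z]|_{\omega,1},\\
\|N\|_\cN&=\sup_{T\ge0}\frac1{g(T)}\Big(\int_0^T\jt\|N\|_\sharp^2\,dt\Big)^{1/2}
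 +|(N_{1x},N_2)(0,\cdot)|_{\omega,0}.
\end{align*}
Thus $\|z(t)\|_1\le\jt^{-1/4}\|z\|_X$, which is the decay rate of a heat kernel.
The second entry of $g$ records a faster decay at times that are large compared
with a power of $\beta$.

\begin{lemma}\label{nonlin}
We have $N(0)=0$, $|h(0)|_{\omega,1}\lesssim e^{-\omega\beta}$ and
$\|Y_0\|_2\lesssim\varepsilon_0$. On the ball $\|\tz\|_X\le r$, with $r$ small,
$N$ is Lipschitz into $\cN$ with constant $Cr$, and $h$ is Lipschitz for
$|\cdot|_{\omega,1}$ with constant $Ce^{-\omega\beta}$.
\end{lemma}

\begin{proof}
The bound for $Y_0$ is clear. Those for $h$ follow from \eqref{tail} and
$|a|\lesssim\|\tz\|_\infty\lesssim\min\{\|\tz\|_1,|\tz|_*\}$.

The flux $F$ is affine in $(u_x,\theta_x)$, and its first component is linear.
Hence $N$ consists of $a(B-s)\tz$, of the integral in \eqref{Nh}, and, in its
last two components only, of products $f_1f_2$. Here $f_1$ is a smooth function
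of $(\tz,a,S,S_x,e^{-x})$ that vanishes at $\tz=0$, and $f_2$ is a component of
$(\tz,\tilde\psi_x,\tilde w_x)$. The integral has $H^1$ norm
$O(\|\tilde\psi\|_\infty\|\tilde\psi_t\|)$, and
\[
\|(B-s)\tz\|_\sharp\lesssim\|\tz\|+|\tz|_*,\qquad
\|f_1f_2\|_1\lesssim\|f_1\|_1(\|f_2\|_\infty+\|f_{2x}\|).
\]
Taking differences one factor at a time, we get
\begin{equation}\label{quad}
\|N(\tz)-N(\tz')\|_\sharp\lesssim
\|\tz-\tz'\|_1(|\tz|_*+|\tz'|_*)+(\|\tz\|_1+\|\tz'\|_1)|\tz-\tz'|_* .
\end{equation}
Since $\jt\|z\|_1^2\le\jt^{1/2}\|z\|_X^2$, this bounds the first part of the
norm of $\cN$. At $x=0$, $N_{1x}=a\tilde\psi_x$ and $N_2$ are smooth functions
of $a$ and $b=b[\tz]$ of size $O((|a|+|b|)|b|)$. This bounds the second part.
\end{proof}

\section{Proof of Theorem \ref{main}}

We now regard \eqref{L} as a linear problem with given data $(Y_0,N,h)$. The
first proposition is proved in Section 5.

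\begin{proposition}[Linear Existence]\label{exist}
Let $Y_0\in H^2$, $N\in L^2_{loc}(H^2\times H^1\times H^1)$ and
$h\in H^1_{loc}$, with $h_2(0)=(GY_0)_3|_{x=0}$. Then \eqref{L} has a unique
solution $z\in C([0,\infty);H^1)\cap L^2_{loc}(H^1\times H^2\times H^2)$.
\end{proposition}

\begin{proposition}[Linear Estimate]\label{est}
Let $(\gamma-1)d\le\delta_0$. For the solution of \eqref{L}, put
$\Pi z=z-s\tau S_x$, where $\tau'+\tau=\ell(z)$ and $\tau(0)=0$. Then
\[
\|\Pi z\|_X\le C\Delta,\qquad \Delta:=\|Y_0\|_2+\|N\|_\cN+|h|_{\omega,1}.
\]
\end{proposition}

We begin the proof of Proposition \ref{est} with the equations for the
antiderivative and the flux. Define $Y$ by $(MY)_t=M((B-s)z+N)$, $Y(0)=Y_0$,
and let $y=Bz$. By \eqref{L} and \eqref{comm},
\begin{align}
DY&=Bz+N,& z&=GY,\label{eqY}\\
Dy&=B(Dz),& Dz&=G(y+N).\label{eqy}
\end{align}
Write $b=b[z]$. At $x=0$ we have
\begin{equation}\label{bode}
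\mu\phi_t+p_-\phi=h_1+\mu N_{1x},\qquad \Psi_t=N_2+O(|b|).
\end{equation}
Therefore $\Psi_\infty=\lim_{t\to\infty}\Psi(0,t)$ exists, and
\begin{equation}\label{bd}
\begin{gathered}
|b|_{\omega,1}+|\Psi_\infty|+e^{\omega t}|\Psi(0,t)-\Psi_\infty|\lesssim I,\\
I:=\|Y_0\|_2+|h|_{\omega,1}+|(N_{1x},N_2)(0,\cdot)|_{\omega,0}.
\end{gathered}
\end{equation}

Systems \eqref{eqY} and \eqref{eqy} have the same form, and the next lemma
applies to both. With a small $\epsilon>0$, put
\begin{gather*}
k=\frac1q,\qquad n=\frac{R\kappa k^2}V,\qquad m=\mu k-\epsilon V,\qquad
f\cdot f'=f_1f_1'+kVf_2f_2'+Rck^2f_3f_3',\\
E(Y)=\int_0^\infty\Big(\frac12Y\cdot Y+\frac{\epsilon\mu}2\Phi_x^2
-\epsilon V\Phi_x\Psi\Big)dx .
\end{gather*}
Since $k_x=s^2k^2V_x$, for small $\epsilon$ we have $m\asymp1$, $m_t\le0$ and
$E(Y)\asymp\|Y\|^2+\|\Phi_x\|^2$.

\begin{lemma}\label{energy}
There are $\epsilon,\delta_0>0$, depending only on $R,\mu,\kappa,K$, such that
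the following holds if $\delta:=(\gamma-1)d\le\delta_0$. Let
\[
DY=Bz+N,\qquad z=G(Y+H),
\]
with $Y\in H^1_{loc}(H^1)$ and with $\|(\psi,w)\|_1$, $\|N\|_\sharp$,
$\|H\|_\sharp$ in $L^2_{loc}$. Then
\[
\frac d{dt}E(Y)+\frac1C\|(z,Y_x)\|^2+\Gamma
\le C\big(\|H\|_\sharp^2+|Y(0,t)|\,\|H\|_\sharp+E(Y)^{1/2}\|N\|_\sharp\big),
\]
where $\Gamma=(\Phi\Psi-Rk\Psi Z+m\Psi\psi+nZw)|_{x=0}$.
\end{lemma}

\begin{proof}
If $z=GY$, then $Z_x=w-U_x\Psi/c$ and $k_x=-sk^2U_x$ give the pointwise
identity
\begin{equation}\label{id}
Bz\cdot Y=\Big(\frac s2Y\cdot Y+\Phi\Psi-Rk\Psi Z+\mu k\Psi\psi+nZw\Big)_x-Q,
\end{equation}
where
\begin{align*}
Q={}&\Big[\frac s2(kV)_x-(\gamma-1)skV_x\Big]\Psi^2+\mu k_x\Psi\psi+\mu k\psi^2
 +sRckk_xZ^2+nw^2\\
&+n_xZw-nU_x\Psi w/c+n\Theta_xZ\phi/V .
\end{align*}
By \eqref{prof}, $\mu k_x=sk(V-kR\Theta)$. Hence
\[
\mu k_x|\Psi\psi|\le\frac{\mu k}2\psi^2+\frac s2(V-kR\Theta)k_x\Psi^2 .
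\]
What remains of the coefficient of $\Psi^2$ is $\frac s2kV_x$ times
\[
3-2\gamma+s^2k^2R\Theta\ \ge\ 3-2\gamma+\gamma\frac{p_+^2}{p_-^2}
\ \ge\ 1-2(\gamma-1)\Big(1-\frac{p_+^2}{p_-^2}\Big)\ \ge\ 1-C_0\delta .
\]
Here we used \eqref{Lax} and $\gamma\ge2(\gamma-1)$. Put
$Q_0=V_x(\Psi^2+cZ^2)+\psi^2+w^2$. Lemma \ref{profile} gives
$V_x/c\le C_0\delta$ and shows that the second line of $Q$ is at most
$C_0\sqrt\delta\,(Q_0+\phi^2)$ in absolute value. For small $\delta$,
therefore,
\begin{equation}\label{coer}
Q\ge C_0^{-1}Q_0-C_0\sqrt\delta\,\phi^2 .
\end{equation}

We use \eqref{id} and \eqref{coer} for $Y+H$, so from now on $Q$ and $Q_0$ are
formed with $Y+H$. Let
\[
\mathcal R=(\|z\|+\|H\|_\sharp+|Y(0,t)|)\|H\|_\sharp+E(Y)^{1/2}\|N\|_\sharp .
\]
Integration by parts gives
\begin{align*}
\frac d{dt}\int\frac12Y\cdot Y&=\int(Bz+N)\cdot Y+\frac s2Y\cdot Y\big|_{x=0},\\
\int Bz\cdot H&=-(\mu kH_2\psi+nH_3w)\big|_{x=0}+O(\|z\|\|H\|_1).
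\end{align*}
Writing $Bz\cdot Y=Bz\cdot(Y+H)-Bz\cdot H$, we obtain
\begin{equation}\label{e1}
\frac d{dt}\int\frac12Y\cdot Y+\int Q+\Gamma+\epsilon V\Psi\psi\big|_{x=0}
\le C\mathcal R .
\end{equation}

To recover $\phi$, put $j=sH_x+N$. The first two equations are
$\Phi_t=\psi+j_1$ and $V\Psi_t=\mu\psi_x+q\phi-Rw+Vj_2$, so
\[
\Big(\frac\mu2\Phi_x^2-V\Phi_x\Psi\Big)_t
=\Phi_x(-q\phi+Rw+sV_x\Psi+\mu j_{1x}-Vj_2)-V\Psi(\psi+j_1)_x .
\]
We integrate $V\Psi(\psi+sH_{1x})_x$ by parts, and use $\Phi_x=\phi-H_{1x}$ and
$\Psi_x=\psi-H_{2x}$. This gives
\begin{equation}\label{e2}
\frac d{dt}\int\Big(\frac\mu2\Phi_x^2-V\Phi_x\Psi\Big)+\frac12\int q\phi^2
\le V\Psi\psi\big|_{x=0}+C_0\int Q_0+C\mathcal R .
\end{equation}
Add $\epsilon$ times \eqref{e2} to \eqref{e1}, and choose first $\epsilon$ and
then $\delta_0$ small. The lemma follows, because
$\|(z,Y_x)\|^2\lesssim\int(Q_0+\phi^2)+\|H\|_1^2$.
\end{proof}

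For a solution $z$ of \eqref{L}, let
$\cE(z)=E(y)+\frac m{2s}y_2^2|_{x=0}$. This is a nonnegative quadratic form in
$z$, with $\cE(S_x)=0$ and
\begin{equation}\label{equiv}
\|y\|^2+\|y_{1x}\|^2\lesssim\cE(z)\lesssim\|z\|_1^2+|b|^2 .
\end{equation}

\begin{lemma}\label{twice}
Every solution of \eqref{L} satisfies, in integrated form,
\begin{equation}\label{E1}
\frac d{dt}\cE(z)+\frac1C\big(\|(Dz,y_x)\|^2+|y(0,t)|^2\big)
\le C\big(\|N\|_\sharp^2+|b|^2+|b'|^2\big).
\end{equation}
If $\Psi_\infty=0$, then also
\begin{equation}\label{E0}
\int_0^T\|(z,z_x,\psi_{xx},w_{xx})\|^2dt
\lesssim I^2+\int_0^T\|N\|_\sharp^2\,dt+\Big(\int_0^T\|N\|_\sharp\,dt\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{E1} we may assume that $Y$ is smooth in $t$. Indeed, we can mollify
$Y$ in $t$ and define $z$ and $N$ by \eqref{eqY}. Then $z$ and $N$ converge in
the spaces of Proposition \ref{exist}, and $b$ converges in $H^1_{loc}$.

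Apply Lemma \ref{energy} to \eqref{eqy}, that is, with $(y,Dz,0,N)$ in place of
$(Y,z,N,H)$. At $x=0$ we have, up to errors $O(|b|+|b'|)$,
\[
y_1=\psi,\quad y_2=s\psi,\quad cy_3=\frac{\kappa w_x}V-q\psi,\quad
D\psi=\frac{y_{2t}}s,\quad Dw=sw_x,
\]
and hence $nDw=sRck^2y_3+Rky_2$. The terms in $y_2y_3$ cancel, so
\begin{equation}\label{sign}
\Gamma=\frac1sy_2^2+sRck^2y_3^2+\frac m{2s}(y_2^2)_t
+O\big((|b|+|b'|)|y|\big)\qquad\text{at }x=0 .
\end{equation}
Since $m_t\le0$ and $y_1=y_2/s+O(|b|)$, Young's inequality gives \eqref{E1}.

Now let $\Psi_\infty=0$ and apply Lemma \ref{energy} to \eqref{eqY}, with
$H=0$. Each term of $\Gamma$ contains $\Psi$ or $w$. By \eqref{bd},
\[
|\Gamma|\lesssim Ie^{-\omega t}\big(E(Y)^{1/2}+\|Y_x\|+|y(0,t)|+|b|\big).
\]
We integrate in time, absorb $\|Y_x\|$ and $\sup_{t\le T}E(Y)^{1/2}$, and
control $y(0,t)$ by \eqref{E1}. This bounds $\int_0^T\|z\|^2dt$ by the right
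side of \eqref{E0}. Finally, differentiating $y=Bz$ gives
\[
\|(\phi_x,\psi_{xx},w_{xx})\|\lesssim\|y_x\|+\|(z,\psi_x,w_x)\|.
\]
By interpolation, $\|(z_x,\psi_{xx},w_{xx})\|\lesssim\|y_x\|+\|z\|$, and
\eqref{E1} completes the proof.
\end{proof}

\begin{remark}\label{short}
If $\sqrt\beta\,|\alpha|$ is small, as the argument of \cite{HSW} requires, one
can stop here and dispense with $\tau$ and $g$. Take $a=\tau=0$ and center the
profile at $\beta-\alpha$; then $Y_0$ is still small. As $N_1=0$, the trace $b$
is fixed by \eqref{bode}. On functions with this trace, use the norm
$\sup_t\|z\|_1+(\int_0^\infty(\|z\|^2+|z|_*^2)\,dt)^{1/2}$. The solution $z$ of
\eqref{L} with source $N(\tz)$ has $\Psi_t(0,t)=q-p_-$, so $\Psi_\infty=0$ by
the choice of $\alpha$. Lemma \ref{twice} bounds its norm by $I$ and the norm
of $\|N\|_\sharp$ in $L^1\cap L^2$. By \eqref{quad}, the map $\tz\mapsto z$ is
a contraction on a small ball.
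\end{remark}

For the general case, we recover $z$ from its flux up to a translation.

\begin{lemma}\label{ode}
For fixed $t$ and $p\in\{2,\infty\}$,
\[
\|(z,\psi_x,w_x)\|_{L^p}\lesssim\|Bz\|_{L^p}+|\ell(z)|+|(\psi,w)(0,t)| .
\]
\end{lemma}

\begin{proof}
Let $y=Bz$. Eliminating $\phi=(y_1-\psi)/s$ gives
$(\psi,w)^{\sf T}_x=A(\psi,w)^{\sf T}+O(|y|)$, with $A$ from \eqref{A}. For
$\zeta=w-\eta\psi$ this system is triangular:
\[
\zeta_x=-\Big(\frac{scV}\kappa+\frac{R\eta}\mu\Big)\zeta+O(|y|),\qquad
U_x\Big(\frac\psi{U_x}\Big)_x=O(|\zeta|+|y|).
\]
The first equation gives $\|\zeta\|_{L^p}\lesssim|\zeta(0,t)|+\|y\|_{L^p}$. We
integrate the second from a point with $0<\xi<1$ and average over that point.
By \eqref{tail},
\[
|\psi(x)|\lesssim|\ell(z)|V_x+\int_0^\infty e^{-\nu|x-x'|}(|\zeta|+|y|)(x')\,dx' .
\]
This bounds $\psi$ in $L^p$, and the other quantities follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
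As $g(t)\jt^{-1/10}$ is nondecreasing, Cauchy's inequality on dyadic intervals
gives $\int_0^T\|N\|_\sharp dt\lesssim\Delta g(T)$. In order to use \eqref{E0},
we remove $\Psi_\infty$ from $z$. There are two ways to do so.

First, for $L\ge1$ let $z^L$ solve \eqref{L} with $N=0$, $h=0$ and
\[
Y^L_0=e^{-x/L}\big(0,\ 1,\ [U(-\beta)-U(x-\beta)]/c\big).
\]
Then $\|Y_0^L\|_2\lesssim\sqrt L$ and $GY_0^L=-Y_0^L/L$. By \eqref{bode},
$b[z^L]=0$ and $\Psi^L(0,t)=1$. By \eqref{E1}, $\cE(z^L)\lesssim1/L$ for all
$t$. Applying \eqref{E0} to $z-\Psi_\infty z^L$ and using \eqref{equiv}, we get
\[
\int_0^T\cE(z)\,dt\lesssim\Delta^2\big(L+g(T)^2+T/L\big).
\]

Second, $S_x$ solves \eqref{L} with $N=0$ and $h=\Lambda S_x$. Its
antiderivative $M^{-1}(\bar\bu-\bu_+)$ has $H^2$ norm $O(\sqrt\beta)$ at $t=0$,
and its second component is $U-u_+$. So \eqref{E0} applies to
\begin{equation}\label{a1}
z-\alpha_1S_x,\qquad \alpha_1=\Psi_\infty/(u_--u_+),
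\end{equation}
and gives $\int_0^T\cE(z)\,dt\lesssim\Delta^2(\beta+g(T)^2)$.

With $L=\jT^{1/2}$, the better of the two bounds is $O(\Delta^2g(T)^2)$.
Multiplying \eqref{E1} by $\jt$ and integrating, we now obtain
\begin{equation}\label{dec}
\jT\cE(z)(T)+\int_0^T\big(\cE(z)+\jt\|(Dz,y_x)\|^2\big)dt\lesssim\Delta^2g(T)^2 .
\end{equation}
The function $a=\tau'=\ell(\Pi z)$ satisfies $a'+a=\ell(Dz)=O(\|Dz\|)$, and
$\|y\|_\infty^2\le2\|y\|\|y_x\|$. Hence \eqref{dec} implies
\begin{equation}\label{dec2}
\jT a(T)^2+\int_0^T\big(\jt a^2+\jt^{1/2}\|y\|_\infty^2\big)dt
\lesssim\Delta^2g(T)^2 .
\end{equation}
In particular $|\tau|\lesssim\Delta t$. So $\tz=\Pi z$ has
$|b[\tz]|_{\omega,1}\lesssim\Delta$, by \eqref{bd} and \eqref{tail}.

Finally, $B\tz=y$. Since $s\tilde\phi=y_1-\tilde\psi$, Lemma \ref{ode} gives
\[
\|\tz\|_1\lesssim\cE(z)^{1/2}+|a|+|b[\tz]|,\qquad
\|(\tz,\tilde\psi_x,\tilde w_x)\|_\infty\lesssim\|y\|_\infty+|a|+|b[\tz]| .
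\]
We apply it once more, with $p=2$, to $\tz_x$, for which
$B\tz_x=y_x+O(V_x|(\tz,\tilde\psi_x,\tilde w_x)|)$. Together with
$\tilde\psi_t=D\psi-s\tilde\psi_x-saU_x$, this yields
\[
|\tz|_*\lesssim\|(Dz,y_x)\|+\|y\|_\infty+|a|+|b[\tz]| .
\]
Now \eqref{dec} and \eqref{dec2} give $\|\tz\|_X\lesssim\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\tz$ with $\|\tz\|_X\le r$, let $z$ solve \eqref{L} with the data
\eqref{Nh}, which are compatible because $\theta_0(0)=\theta_-$. Choose $r$ and
then $\varepsilon_0$ small. By Lemma \ref{nonlin} and Proposition \ref{est},
the map $\tz\mapsto\Pi z$ is a contraction of this ball. At its fixed point,
the function $\tau$ of Proposition \ref{est} satisfies $\tau'=\ell(\tz)$, so it
is the one in \eqref{ansatz}. For small $r$ we have $|a|\le\frac12$, and
\eqref{ansatz} defines a global solution of \eqref{NS} with $v,\theta>0$.

Next we identify the shift. At $x=0$ we have $\sigma=p_-$, and so
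\[
\Psi_t=\big((B-s)z+N\big)_2=(1+a)(q-p_-)-s^2\tau U_x=(q-p_-)+[\tau(q-p_-)]_t .
\]
Integrating over $t>0$ and using $q-p_-=s(U-u_-)$, we see that the number
$\alpha_1$ in \eqref{a1} equals $\alpha$.

By \eqref{quad}, $\|N\|_\sharp^2\lesssim\beta\jt^{-4/5}|\tz|_*^2$. Hence
$\int_T^{2T}\|N\|_\sharp^2dt\lesssim\beta^2T^{-11/10}$ for $T\ge1$, and
$\|N\|_\sharp\in L^1\cap L^2(0,\infty)$. Thus \eqref{E0} gives
\[
z-\alpha S_x\in L^2(0,\infty;H^1\times H^2\times H^2).
\]
The function $f=s\tau-\alpha$ solves $f'+f=s\,\ell(z-\alpha S_x)\in L^2$. So
$f\in H^1(0,\infty)$ and $f\to0$. It follows that $\tz=z-\alpha S_x-fS_x$ lies
in the space \eqref{class}. Also $\|\tz(t)\|_1\le r\jt^{-1/4}$. At the physical
time $t+\tau(t)$, the difference in \eqref{class} equals
\[
\tz-\Big(0,0,\frac{1-e^{-x}}{2c}\,\tilde\psi^2\Big)+\big[S(\xi)-S(\xi-f)\big],
\]
and the bracket has $H^2$ norm $O(|f|)$. Since $\frac12\le1+\tau'\le\frac32$,
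this proves \eqref{class} and the convergence in $H^1$. Uniqueness is shown
below.
\end{proof}

\section{Linear Existence and Uniqueness}

\begin{proof}[Proof of Proposition \ref{exist}]
We use the $L^2$ theory of the heat equation $f_t-\lambda f_{xx}=f_*$ on $x>0$,
where $\lambda$ is smooth, bounded with its derivatives, and $\inf\lambda>0$
\cite[Chapter IV]{LSU}. Given $f_*\in L^2(0,T;L^2)$, an initial value in $H^1$,
and Neumann data or compatible Dirichlet data in $H^1(0,T)$, there is a unique
solution in $P_T=C([0,T];H^1)\cap L^2(0,T;H^2)$. For zero initial and boundary
data and $T\le1$, it satisfies $\|f\|_{P_T}\le C\|f_*\|_{L^2(0,T;L^2)}$.

The first equation in \eqref{bode} determines $\phi(0,\cdot)\in H^1_{loc}$ from
the data. So $\Lambda z=h$ amounts to Neumann data for $\psi$ and Dirichlet
data for $w$, both in $H^1_{loc}$. The first equation of \eqref{L} is
\[
\phi=\phi|_{t=0}+\int_0^t(\psi_x+N_{1x})\,dt' .
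\]
The other two say that $\psi_t-\frac\mu V\psi_{xx}$ and
$w_t-\frac\kappa{cV}w_{xx}$ are linear combinations of $z,z_x,N,N_x$ with
bounded coefficients. After $\phi$ is substituted, these right sides are affine
maps of $(\psi,w)$ from $P_T^2$ to $L^2(0,T;L^2)$, with Lipschitz constant
$C\sqrt T$. Iteration therefore gives a unique solution on an interval whose
length does not depend on the data, and hence for all time.
\end{proof}

\begin{proof}[Uniqueness in Theorem \ref{main}]
Let $[f]$ be the difference of the values of $f$ for two solutions in the class
\eqref{class}. On a finite time interval, both volumes are bounded above and
away from zero. Let $\lambda(t)$ be $1$ plus the norms
$\|(u_x,\theta_x)\|_\infty$ of both solutions; then $\lambda\in L^2_{loc}$. We
have
\[
[v]_t=[u]_x,\qquad[u]_t=-[\sigma]_x,\qquad
c[\theta]_t=\kappa[\theta_x/v]_x-[\sigma u_x],
\]
with $[\sigma]=[\theta]=0$ at $x=0$. Put $e=|[v]|+|[\theta]|$. With constants
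that may now depend on the two solutions and the interval,
\begin{gather*}
[\sigma]=-\mu[u]_x/v+O(\lambda e),\qquad[\theta_x/v]=[\theta]_x/v+O(\lambda e),\\
[\sigma u_x]=O(\lambda|[u]_x|+\lambda^2e).
\end{gather*}
Multiplying the equations by $[v],[u],[\theta]$, we find that
$J=\|[v]\|^2+\|[u]\|^2+c\|[\theta]\|^2$ satisfies $J'\le C\lambda^2J$. Since
$J(0)=0$, the solutions coincide.
\end{proof}

\end{document}
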